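\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
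\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lf}{lf}
\DeclareMathOperator{\ini}{in}
\newcommand{\defn}[1]{\textsf{#1}}

\title[Unit roots and Hadamard convergence]{Unit roots of discriminants and the Hadamard convergence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the number of $p$-adic unit roots of spaces of smooth hypersurfaces, and use the bounds to disprove the Hadamard convergence conjecture of Bilu, Das and Howe over every finite field. In odd characteristic the conjecture fails for projective space itself.
\end{abstract}

\maketitle

\section{Introduction}

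Counting theorems over finite fields often have counterparts in the Grothendieck ring of varieties. A basic example is the density of smooth hypersurface sections of a projective variety, which was computed over finite fields by Poonen \cite{poonen} and motivically by Vakil and Wood \cite{vw}. Both answers are the reciprocal of a zeta value, yet neither theorem implies the other. Bilu, Das and Howe \cite{bdh} conjectured that the two limits are explained by a single, stronger convergence statement for zeta functions. In this paper we show that their conjecture is false.

Write the zeta function of a variety $Y$ over $\FF_q$ as
\[
Z_Y(t)=\prod_\alpha(1-\alpha t)^{-\nu_\alpha}\qquad(\nu_\alpha\in\ZZ).
\]
The \defn{Hadamard norm} of a rational function of this form is $\sum_\alpha|\nu_\alpha||\alpha|$, and we denote it by $\|\cdot\|_H$. To bound it from below one must control the cancellation between cohomological degrees. We do this by counting only those $\alpha$ which are $p$-adic units, where $p$ is the characteristic. On the varieties we consider, these all lie in one degree.

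\subsection{The Hadamard convergence conjecture}

Let $X\subset\PP^M$ be a smooth projective variety over $\FF_q$. Let $U_d\subset H^0(\PP^M,\cO(d))$ be the open subvariety of forms which meet $X$ transversely, and set
\[
Z_d(t)=Z_{U_d}(q^{-\dim U_d}\,t).
\]
Poonen's theorem says that the Taylor coefficients of $Z_d$ converge as $d\to\infty$. The theorem of Vakil and Wood implies that its zeros and poles stabilize in every disc. Convergence in the Hadamard norm implies both.

\begin{conjecture*}[{\cite[Conjectures~1.4.2 and~1.4.3]{bdh}}]
The sequence $Z_d$ converges in the Hadamard norm to the inverse, in the Witt ring, of the value at $\dim X+1$ of the Kapranov zeta function of $X$. In particular, for $X=\PP^n$ it converges to $Z_{\GL_{n+1}}(q^{-(n+1)^2}t)$.
\end{conjecture*}

The conjecture holds for $X=\PP^1$, where the sequence is eventually constant, and the case $X=\PP^n$ was left open in \cite{bdh} for every $n>1$. That paper proves Hadamard convergence for several families of zero-cycles. It proposes to attack the conjecture through subexponential bounds on the Betti numbers of $U_d$, and cites as evidence Tommasi's computation \cite{tommasi} of the stable cohomology in characteristic zero. We know of no further progress.

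\subsection{Hypersurfaces in projective space}

Our main result shows that the sequence $Z_d$ need not even be bounded.

\begin{theorem}\label{thm:Pn}
Let $q$ be a power of an odd prime $p$ and let $X=\PP^n$ with $n\geq p^3$. Put $N=\binom{n+d}{n}$. As $d\to\infty$ through the integers $(p^s+1)/2$,
\[
\liminf\,\|Z_d\|_H^{1/N}\geq\frac{\sqrt{n!}}{2q}.
\]
In particular, the conjecture is false for $\PP^n$ over $\FF_q$ if $n\geq p^3$ and $n!>4q^2$.
\end{theorem}

The proof is built on a hyperplane section of the Fermat hypersurface of degree $(p^s+1)/2$. It has about $d^n/2$ nodes, far more than the dimension of the moduli space of hypersurfaces, and it is rigid (\S\ref{sec:fermat}). Near this hypersurface the discriminant looks like a large hyperplane arrangement. We degenerate the moduli space to the complement of an arrangement, modulo a finite group, in a family whose total space is affine (\S\ref{sec:degeneration}). The number of unit roots can only drop in such a family, and for an arrangement it can be estimated combinatorially (\S\ref{sec:unit}).

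\subsection{Hypersurfaces in toric varieties}

A second family of counterexamples exists in every characteristic and starts in dimension two. Let $\Sigma\subset\PP^6$ be the split del Pezzo surface of degree $6$. Put
\[
\gamma_n=\frac{K^K}{(K-1)^{K-1}}\geq2^n,\qquad K=2^{n-1}.
\]

\begin{theorem}\label{thm:toric}
Let $q$ be any prime power, let $n\geq2$ be even, and let $X=\Sigma^{n/2}$ in its Segre embedding. Put $N=\dim H^0(X,\cO(d))$. Then
\[
\liminf_{d\to\infty}\,\|Z_d\|_H^{1/N}\geq\frac{\gamma_n}{q}.
\]
In particular, the conjecture is false over every finite field.
\end{theorem}

\begin{figure}[h]
\[
\begin{array}{|c|c|c|}
\hline
X&\gamma_n&\text{the conjecture fails for}\\
\hline
\Sigma&4&q\leq3\\
\Sigma^2&20.3\ldots&q\leq19\\
\Sigma^3&85.6\ldots&q\leq83\\
\hline
\end{array}
\]
\caption{The first counterexamples given by Theorem~\ref{thm:toric}.}
\end{figure}

\begin{remark}
The proofs bound $\sum|\nu_\alpha|$ from below, so in both families the total Betti number of $U_d$ grows at least exponentially in $N$. Since the conjecture is the motivating instance of the meta-conjecture of \cite[\S1.4]{bdh}, that fails as well.
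\end{remark}

\begin{remark}
Our results do not decide the conjecture for curves, for $\PP^n$ when $p=2$ or $n$ is small, or for a fixed variety when $q$ is large. Nor do they contradict the locally uniform convergence of $Z_d$, which is noted in \cite{bdh} as a consequence of the conjecture.
\end{remark}

\section{Unit roots}\label{sec:unit}

Let $\kk=\overline{\FF}_p$. Fix a prime $\ell\neq p$, an isomorphism $\overline{\QQ}_\ell\cong\CC$, and a place of $\overline{\QQ}$ above $p$. Let $Y$ be a variety over $\FF_q$. By theorems of Deligne (\cite[Exp.~XXI, \S5]{sga7} and \cite{weil2}), the eigenvalues $\alpha$ of Frobenius on $H^i_c(Y_\kk,\QQ_\ell)$ are algebraic integers with $|\alpha|\geq1$, and they are divisible by $q^{i-\dim Y}$ when $i>\dim Y$.

\begin{definition}
A \defn{unit root} is an eigenvalue which is a unit at the chosen place. Set
\[
\chi_p(Y)=\sum_{\alpha\text{ unit}}\nu_\alpha,\qquad\rho(Y)=(-1)^{\dim Y}\chi_p(Y).
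\]
\end{definition}

These integers do not change under finite extension of $\FF_q$, so they are defined for varieties over $\kk$. The invariant $\chi_p$ is additive and multiplicative, with $\chi_p(\Aff^1)=0$ and $\chi_p(\Gm)=-1$. Clearly
\begin{equation}\label{eq:norm}
\|Z_Y(q^{-N}t)\|_H\geq q^{-N}\sum_\alpha|\nu_\alpha|\geq q^{-N}|\rho(Y)|.
\end{equation}

\subsection{Affine quotients}

\begin{lemma}\label{lem:sign}
Let a connected reductive group $G$ act with finite stabilizers on a smooth, geometrically irreducible affine variety $\cU$, all over $\FF_q$. Let $Y=\cU/G$. Then $\rho(Y)\geq0$ and $|\cU(\FF_q)|=|G(\FF_q)|\,|Y(\FF_q)|$.
\end{lemma}

\begin{proof}
All orbits have the same dimension, so they are closed and are the fibres of $\cU\to Y$. The variety $Y$ is affine and normal. Let $c$ be its dimension.

Through a point $u\in\cU(\kk)$ choose a smooth locally closed subvariety $T$ of dimension $c$ transverse to the orbit. The map $T\to Y$ is quasi-finite at $u$, so it becomes finite and surjective after \'etale localization on source and target. As $Y$ is normal, the trace shows that $\QQ_\ell$ is locally a direct summand of the direct image of the constant sheaf on $T$. Hence $\QQ_\ell[c]$ is perverse on $Y$, and Artin's vanishing theorem \cite[\S4.1]{bbd} gives $H^i_c(Y_\kk,\QQ_\ell)=0$ for $i<c$. There are no unit roots in degrees $i>c$, so $\rho(Y)\geq0$.

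By Lang's theorem, each orbit stable under the Frobenius map $\mathrm{Fr}$ has a rational point $u$. If $H\subset G(\kk)$ is its stabilizer, the set $\{g:g^{-1}\mathrm{Fr}(g)\in H\}$ has $|H|\,|G(\FF_q)|$ elements. It maps $|H|$-to-one onto the rational points of the orbit.
\end{proof}

\begin{proposition}\label{prop:degeneration}
Let $G$ and $\cU$ be as in the lemma, and let $t$ be an invariant function on $\cU$. Suppose that there are equivariant isomorphisms
\[
\{t\neq0\}\cong\cU_1\times\Gm,\qquad\{t=0\}\cong G\times^\Gamma M_0,
\]
where $\Gamma\subset G$ is a finite subgroup, $\cU_1$ and $M_0$ are affine, and $G$ acts trivially on $\Gm$. Then $\rho(\cU_1/G)\geq\rho(M_0/\Gamma)$.
\end{proposition}

\begin{proof}
Counting Frobenius-stable orbits over large finite fields gives
\[
\chi_p(\cU/G)=-\chi_p(\cU_1/G)+\chi_p(M_0/\Gamma).
\]
The two quotients on the right have dimension $\dim\cU/G-1$. So $\rho(\cU_1/G)-\rho(M_0/\Gamma)=\rho(\cU/G)\geq0$.
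\end{proof}

\subsection{Hyperplane arrangements}

Arrangements will be central. An arrangement is \defn{essential} if its hyperplanes meet only in the origin. The use of random orders and the Harris inequality in the next proof follows Beke, Cs\'aji, Csikv\'ari and Pituk \cite{bccp}.

\begin{proposition}\label{prop:arr}
Let a finite group $\Gamma$ act linearly on $\kk^c$, preserving an arrangement $\cA$ with complement $M_0$. Suppose that $H\in\cA$ has trivial stabilizer and that $\cA'=\cA\setminus\{\gamma H:\gamma\neq1\}$ is essential. Let $\cB$ be a subarrangement of the restriction $\cA''$ of $\cA'$ to $H$, and suppose that every circuit of $\cB$ has at least $g\geq2$ elements. If $\cB$ has $i_j$ independent subsets of size $j$, then
\[
\rho(M_0/\Gamma)\geq2^{-c}(1-1/g)^{|\cB|}\,i_j .
\]
\end{proposition}

\begin{proof}
The cohomology of $M_0$ is the Orlik--Solomon algebra $\OS(\cA)$. Over a field of definition $\FF_q$ of the hyperplanes, Frobenius acts in degree $i$ by $q^i$ \cite{lehrer}. By Poincar\'e duality,
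\[
\rho(M_0/\Gamma)=\dim\OS^c(\cA)^\Gamma.
\]

The algebra of a subarrangement is a subalgebra. The residue along $H$ maps $\OS^c(\cA')$ onto $\OS^{c-1}(\cA'')$, and it kills the algebra of any subarrangement not containing $H$ \cite[\S3.1]{ot}. For $\gamma\neq1$ we have $H\notin\gamma\cA'$. Thus $\omega\in\OS^c(\cA')$ and $\sum_\gamma\gamma\omega$ have the same residue, and
\[
\dim\OS^c(\cA)^\Gamma\geq\dim\OS^{c-1}(\cA'').
\]

For any ordering of an arrangement, the dimension of $\OS^j$ is the number of $j$-subsets containing no broken circuit \cite[\S3.1]{ot}. Every such subset extends to a basis with the same property \cite[\S7.4]{bjorner}. As $\cA''$ has rank $c-1$, it follows that
\[
\dim\OS^{c-1}(\cA'')\geq2^{-c}\dim\OS^j(\cA'')\geq2^{-c}\dim\OS^j(\cB).
\]

Now order $\cB$ by independent uniform labels in $[0,1]$. An independent set $I$ contains no broken circuit if and only if, for each $e\notin I$ in the span of $I$, the element $e$ is not the least element of the circuit in $I\cup\{e\}$. Each of these events has probability at least $1-1/g$. They are all increasing in the labels outside $I$ and decreasing in the labels on $I$. By the Harris inequality \cite{harris}, they hold simultaneously with probability at least $(1-1/g)^{|\cB|}$. Summing over $I$ proves the bound.
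\end{proof}

\subsection{Vertices of Newton polytopes}

The following is a simple instance of the relation between Hasse--Witt matrices and Newton polytopes (cf.~\cite{as,vlasenko}).

\begin{proposition}\label{prop:vertices}
Let $\Delta\in\ZZ[x_1,\ldots,x_N]$ be a nonconstant form, where $N\geq3$, and let $U\subset\Aff^N_{\FF_p}$ be the complement of its zero set. Suppose that the Newton polytope $\Pi$ of $\Delta$ has $v_0\geq1$ vertices whose coordinates are all positive and whose monomials have coefficient $\pm1$. Then $\rho(U)\geq v_0$.
\end{proposition}

\begin{proof}
Let $Y\subset\PP^{N-1}_{\FF_p}$ be the hypersurface $\Delta=0$. Apart from the constants, the only cohomology of $\cO_Y$ is $H^{N-2}(Y,\cO_Y)$. This has a basis of monomials $x^{-v}$, where $v$ has positive coordinates with sum $\deg\Delta$. Frobenius acts by $\varphi(x^{-v})=\Delta^{p-1}x^{-pv}$, monomials outside the basis being discarded. Katz's congruence \cite[Exp.~XXII, Th.~3.1]{sga7} states that
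\[
Z_Y(t)\equiv(1-t)^{-1}\det(1-t\varphi)^{(-1)^{N-1}}\pmod p .
\]
The reduction of $Z_Y$ has degree $-\chi_p(Y)$. Since $\chi_p(U)=\chi_p(Y)-1$, we find that $\rho(U)$ is the number of nonzero eigenvalues of $\varphi$, counted with multiplicity.

If $x^{-v'}$ occurs in $\varphi(x^{-v})$, then $pv=v'+(p-1)y$ for some $y\in\Pi$. So the span of the $x^{-v}$ with $v\notin\Pi$ is stable under $\varphi$. If $v$ is a vertex and $v'\in\Pi$, then $v'=y=v$. Hence each of the given vertices yields a fixed vector in the quotient by this span, and these vectors are independent.
\end{proof}

\section{A rigid nodal hypersurface}\label{sec:fermat}

In this section and the next, $p$ is odd and $n\geq p^3$. We set
\[
Q=p^s,\qquad m=\tfrac12(Q-1),\qquad d=m+1,\qquad r=n+2 .
\]
The integer $s$ is sufficiently large, and asymptotic notation refers to $s\to\infty$ with $p$ and $n$ fixed. Note that $p\nmid dm$ and that $N=\binom{n+d}{n}\sim m^n/n!$.

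Let $\sigma=z_1+\cdots+z_r$ and identify $\PP^n_\kk$ with the hyperplane $\sigma=0$. Let $E=\langle z_1,\ldots,z_r\rangle/\langle\sigma\rangle$ be its space of linear forms, and put
\[
V=\Sym^dE,\qquad f_0=z_1^d+\cdots+z_r^d\in V .
\]
The symmetric group $\Gamma$ on $r$ letters acts on $E$, fixes $f_0$, and embeds in $G=\PGL(E)$.

\subsection{The nodes}

Let $\Omega\cong\mu_m^n$ be the set of points of $\PP^n$ with $z_r=1$ and $z_1,\ldots,z_n\in\mu_m$. The second part of the next lemma is an analogue of an inequality of Nie and Wang \cite{nw}.

\begin{lemma}\label{lem:grid}
A nonzero form of degree $j$ vanishes at no more than $jm^{n-1}$ points of $\Omega$. Let $R_j$ be the number of independent conditions which $\Omega$ imposes on forms of degree $j$. Then any subset $Z\subset\Omega$ imposes at least $|Z|R_j/m^n$ conditions, and $R_j\sim N$ if $j\sim d$.
\end{lemma}

\begin{proof}
The first assertion is the Schwartz--Zippel lemma. Choose $R_j$ points of $\Omega$ imposing independent conditions. Their translates under $\mu_m^n$ have the same property, and on average a translate contains $|Z|R_j/m^n$ points of $Z$. Finally, $R_j\leq\binom{n+j}{n}$ with equality for $j<m$, and $R_j$ is nondecreasing in $j$.
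\end{proof}

\begin{lemma}\label{lem:nodes}
The singular locus $S$ of $f_0=0$ is given by $z_1^m=\cdots=z_r^m$. It is contained in $\Omega$, it consists of ordinary double points, and $|S|\sim m^n/2$.
\end{lemma}

\begin{proof}
A point is singular if and only if the gradient $(dz_i^m)_i$ is proportional to that of $\sigma$. At such a point $z$, the Hessian is a nonzero multiple of $\sum y_i^2/z_i$ restricted to $\sum y_i=0$. Its radical is spanned by $z$, so the point is an ordinary double point.

The group $\mu_m$ consists of the nonzero squares in $\FF_Q$. Fix $z_2,\ldots,z_n\in\mu_m$ and put $a=-1-z_2-\cdots-z_n$. We must count the $z_1$ for which $z_1$ and $a-z_1$ are both nonzero squares. If $a\neq0$ there are $Q/4+O(1)$ of them, since the conic $x^2+y^2=a$ has $Q\pm1$ points. The case $a=0$ occurs for at most $m^{n-2}$ choices.
\end{proof}

\subsection{Rigidity}

We study multiplication by $\sigma$ on $A=\kk[z_1,\ldots,z_r]/(z_1^m,\ldots,z_r^m)$ through its Jordan decomposition, as in the work of Han and Monsky \cite{hm}. The ring $A$ is a graded module over $\Lambda=\kk[\sigma]/(\sigma^Q)$, and so it is a direct sum of graded cyclic modules.

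\begin{lemma}\label{lem:lefschetz}
Every non-free cyclic summand of $A$ lies in degrees greater than $d$. Consequently $\sigma$ is injective on $A_m$, and every element of $A_d$ killed by $\sigma^{Q-1}$ is a multiple of $\sigma$.
\end{lemma}

\begin{proof}
First consider the same ring in $2p-2$ variables, with $\sigma$ their sum, and put $Q'=Q/p^2$. We claim that the non-free summands lie in degrees at least $Q'$. A generator of such a summand is killed by $\sigma^{Q-1}$ and is not a multiple of $\sigma$. It therefore suffices to show that a form $\theta$ of degree less than $Q'$ with $\theta\sigma^{Q-1}\in(z_i^m)_i$ is divisible by $\sigma$.

Let $b=(p^2-1)/2$, so that $p<b$ and $bQ'\leq m$. The polynomial
\[
\sigma^{p^2-1}=\Big(\sum z_i^p\Big)^{p-1}\Big(\sum z_i\Big)^{p-1}
\]
contains the monomial $(z_1\cdots z_{p-1})^pz_p\cdots z_{2p-2}$ with coefficient $(p-1)!^2\neq0$. Hence the colon ideal $(z_i^b)_i:\sigma^{p^2-1}$ is contained in $(z_i)_i$. Since Frobenius is flat on the polynomial ring,
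\[
(z_i^{bQ'})_i:\sigma^{Q-Q'}\subset(z_i^{Q'})_i .
\]
Therefore
\[
\theta\sigma^{Q'-1}\in(z_i^{Q'})_i=(\sigma^{Q'},z_2^{Q'},\ldots,z_{2p-2}^{Q'}).
\]
Using $\sigma,z_2,\ldots,z_{2p-2}$ as coordinates and $\deg\theta<Q'$, we see that $\sigma$ divides $\theta$.

Now $\Lambda$ is a Hopf algebra with $\sigma$ primitive, so the tensor product of a free module with any module is free. Since $r\geq(p-1)(p^2+1)$, the module $A$ is a tensor product of $(p^2+1)/2$ modules of the kind just considered and one further module in nonnegative degrees. Its non-free summands thus lie in degrees at least $(p^2+1)Q'/2>d$. The last two assertions now only concern free summands, where they hold because $m<Q-1$.
\end{proof}

The derivatives of $f_0$ along $\mathfrak{gl}(E)$ are the forms $\sum\lambda_iz_i^m$ with $\lambda_i\in E$ and $\sum\lambda_i=0$. Let $\mathfrak t\subset V$ be the space of these forms. It contains $f_0$.

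\begin{proposition}\label{prop:rigid}
The map $\mathfrak{gl}(E)\to\mathfrak t$ is injective, and $\mathfrak t$ is the space of all forms of degree $d$ vanishing on $S$.
\end{proposition}

\begin{proof}
Suppose that $\sum\lambda_iz_i^m=\sigma\psi$ in $\kk[z_1,\ldots,z_r]$, with the $\lambda_i$ linear. By Lemma~\ref{lem:lefschetz} the image of $\psi$ in $A_m$ is zero, so $\psi=\sum a_iz_i^m$ with $a_i\in\kk$. The $z_i^m$ have no linear syzygies, so $\lambda_i=a_i\sigma$. This proves injectivity.

Elements of $\mathfrak t$ vanish on $S$. For the converse, consider the ring
\[
B=\kk[z_1,\ldots,z_r]/(z_i^m-z_j^m)_{i,j}.
\]
It is a complete intersection defining $m^{r-1}$ distinct points, so it is reduced. Let $u\in B$ be the common value of the $z_i^m$. Then $B/uB=A$ and
\[
\sigma^Q=\sum z_i^{2m+1}=u^2\sigma .
\]
Suppose that $\phi\in B_d$ vanishes on $S$, that is, at those points where $\sigma=0$. Then $\phi(\sigma^{Q-1}-u^2)$ vanishes at every point, and so it is zero. Reducing modulo $u$ and applying Lemma~\ref{lem:lefschetz} gives $\phi=\sigma\psi+u\lambda$ with $\lambda$ linear. The form $\lambda$ vanishes on $S$, and $|S|>m^{n-1}$, so $\lambda$ is a multiple of $\sigma$ by Lemma~\ref{lem:grid}. Thus $\phi\in\sigma B$, which means that its image in $V$ lies in $\mathfrak t$.
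\end{proof}

\subsection{Equations for the orbit}

Let $W\subset V$ be the span of the $d$th powers of linear forms. It is stable under $\GL(E)$ and contains $\mathfrak t$. Write $d=\sum_{j<s}d_jp^j$, so that $d_0=(p+1)/2$ and $d_j=(p-1)/2$ for $j>0$.

The space $W$ is spanned by the monomials whose multinomial coefficient is prime to $p$. By Lucas's theorem,
\begin{equation}\label{eq:W}
\dim W=\prod_{j<s}\binom{n+d_j}{n}=O\big(2^{(n+(p-1)/2)s}\big)=O(d^{n-2}).
\end{equation}
Call a form of degree $d$ on $E$ \defn{admissible} if it is the composite of $y\mapsto y^d$ with a linear functional on $V$. By Lucas's theorem again, $\prod_j\Theta_j^{p^j}$ is admissible whenever each $\Theta_j$ is a form of degree $d_j$.

\begin{lemma}\label{lem:stab}
The scheme-theoretic stabilizer of $[f_0]\in\PP(V)$ in $G$ is $\Gamma$.
\end{lemma}

\begin{proof}
It is \'etale by Proposition~\ref{prop:rigid}. Given at most $2r$ pairwise nonproportional elements of $E$, an admissible product as above can be made to vanish at all of them except a chosen one. Their $d$th powers are therefore linearly independent. If $\sum(gz_i)^d$ is proportional to $\sum z_i^d$, it follows that $g$ permutes the lines $\kk z_i$. These lines form a projective frame, so $g\in\Gamma$.
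\end{proof}

The next proof uses Jennrich's method of decomposing a tensor by simultaneous diagonalization (see \cite{lra}).

\begin{proposition}\label{prop:equations}
There are forms on $V$ of a common degree $O(d)$ which vanish on $\GL(E)f_0$ and whose differentials at $f_0$ have common kernel $\mathfrak t$.
\end{proposition}

\begin{proof}
For $1\leq a\leq r$ choose forms on $E$ of the shape
\[
\theta_a=\prod_{1\leq j\leq r}\Theta_{a,j}^{p^j},\qquad
\theta'_a=\Theta_{a,0}\prod_{r<j<s}\Theta_{a,j}^{p^j},
\]
with $\deg\Theta_{a,0}=d_0-1$ and $\deg\Theta_{a,j}=d_j$ for $j>0$, such that $\theta_a(z_i)=\theta'_a(z_i)=\delta_{ai}$. The product of $\theta_a\theta'_b$ with any linear function on $E$ is admissible. So there is a linear map $f\mapsto H(f)$, from $V$ to $r\times r$ matrices with entries in $E$, such that $H(y^d)_{ab}=\theta_a(y)\theta'_b(y)\,y$. We have $H(f_0)=\diag(z_i)$.

Choose $v_0,v_1\in E^*$ such that the $z_i(v_0)$ are nonzero and the ratios $z_i(v_1)/z_i(v_0)$ are distinct. For $f$ near $f_0$ put
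\[
K=H(f)\,\big(H(f)(v_0)\big)^{-1},\qquad T=K(v_1),\qquad L(f)=\sum_{a=0}^{r-1}c_aT^aK ,
\]
where the scalars $c_a$ are chosen so that $\tr L(f)=0$. This is a system of $n+1$ linear equations in $n+2$ unknowns, of rank $n+1$ at $f_0$, and we take the solution given by Cramer's rule. The coefficients of $L$ are then rational functions of $f$ which are homogeneous of degree zero and regular at $f_0$. Their numerators and common denominator have degree $O(1)$.

Let $f=gf_0=\sum y_i^d$, where $y_i=gz_i$ and $g$ lies in a suitable neighbourhood of $1$. With $C=(\theta_a(y_i))$ and $C'=(\theta'_a(y_i))$, we have $H(f)=C\diag(y_i)C'^{\,\mathrm t}$. So $L(f)=C\diag(a_iy_i)C^{-1}$ for some scalars $a_i$. The condition $\sum a_iy_i=0$ forces the $a_i$ to be equal, and therefore $\tr(L(f)^d)$ is proportional to $f$. For $g=1$ we get $L(f_0)=a\diag(z_i)$ with $a\neq0$.

Take the $2\times2$ minors expressing that $f$ and $\tr(L(f)^d)$ are proportional, and clear denominators. These forms have degree $O(d)$. They vanish on a dense subset of the orbit, hence on all of it.

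Suppose they vanish at $f_0+\epsilon\phi$, where $\epsilon^2=0$. Write $L(f_0+\epsilon\phi)=a\diag(z_i)+\epsilon L'$. Then $\tr L'=0$, and $f_0+\epsilon\phi$ is a unit multiple of
\[
\tr\big(L(f_0+\epsilon\phi)^d\big)=a^df_0+\epsilon\,da^m\sum_iL'_{ii}z_i^m .
\]
Hence $\phi\in\mathfrak t$. Conversely, the differentials kill $\mathfrak t$ because the forms vanish on the orbit.
\end{proof}

\section{Degeneration of the moduli space}\label{sec:degeneration}

By an \defn{invariant} we mean a homogeneous $\SL(E)$-invariant polynomial. Let $\Delta$ be the resultant of the partial derivatives of $f\in V$. It is an invariant of degree $D=(n+1)m^n$, and it vanishes exactly on the singular forms. Let $\PP U\subset\PP(V)$ be the complement of its zero set, and let $M=\PP U/G$.

We use the Hilbert--Mumford criterion and the geometric reductivity of $\SL(E)$ \cite{git}. A nontrivial one-parameter subgroup of $\SL(E)$ acts on some basis $x_0,\ldots,x_n$ of $E$ with weights $w_0\geq\cdots\geq w_n$, where $w_0>0$ and $w_n\geq-nw_0$. A form with no point of multiplicity greater than $2$ contains a monomial divisible by $x_0^{d-2}$, and this monomial has weight at least
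\begin{equation}\label{eq:weight}
(d-2n-2)\,w_0>0 .
\end{equation}
So $f_0$ and all smooth forms are stable, and Lemma~\ref{lem:sign} applies to $\PP U$.

\subsection{Leading forms}

Let $\cN=V/\mathfrak t$ be the normal space to the orbit of $f_0$. Each node $x\in S$ defines a linear form $\ev_x\in\cN^*$, up to a scalar. These forms span $\cN^*$ by Proposition~\ref{prop:rigid}.

The \defn{leading form} $\lf(P)$ of a nonzero invariant $P$ on $V$ is the lowest homogeneous part of $\phi\mapsto P(f_0+\phi)$. It is a form on $\cN$, because $P$ has constant multiplicity along the orbit.

\begin{lemma}\label{lem:lfDelta}
Up to a scalar, $\lf(\Delta)=\prod_{x\in S}\ev_x$.
\end{lemma}

\begin{proof}
Choose coordinates so that $x_0=0$ meets $f_0=0$ in a smooth variety, and work in the chart $x_0=1$. By the Poisson formula \cite[Ch.~3, Theorem~3.4]{clo} and Euler's identity, near $f_0$ the resultant is a unit times the product of the critical values of $f$, counted with multiplicity. The critical points of $f_0$ outside $S$ contribute units. A node $x$ is a nondegenerate critical point, and the corresponding critical value of $f_0+\phi$ is $\phi(x)$ plus terms of higher order.
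\end{proof}

\begin{lemma}\label{lem:lift}
Let $\cE$ be a $\GL(E)$-stable space of forms of degree $\kappa$ on $V$ which vanish at $f_0$. Let $\cE_0\subset\cN^*$ be the space of their differentials at $f_0$, and let $P_0\in\Sym^a\cE_0$ be nonzero and $\Gamma$-invariant. Then for some $j\geq1$ there is an invariant of degree $(n+2)\kappa aj$ with leading form $P_0^j$.
\end{lemma}

\begin{proof}
Let $\Phi\colon V\to\cE^*$ be evaluation. The image $Y$ of its differential at $f_0$ is dual to $\cE_0$. Put $\beta=(n+1)\kappa$ and embed $Y$ in $V^{\otimes\beta}\otimes\cE^*$ by $y\mapsto f_0^{\otimes\beta}\otimes y$.

The weights of a one-parameter subgroup on $\cE^*$ are at least $-\kappa dnw_0$. By \eqref{eq:weight}, for $y\neq0$ the vector $f_0^{\otimes\beta}\otimes y$ has a component of weight at least
\[
\beta(d-2n-2)w_0-\kappa dnw_0=\kappa\big(d-2(n+1)^2\big)w_0>0 .
\]
It is therefore stable.

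Let $R\subset\kk[Y]$ be the graded ring of restrictions of invariants of $V^{\otimes\beta}\otimes\cE^*$. Its elements of positive degree have no common zero except the origin, so $\kk[Y]$ is finite over $R$. If $y$ and $y'$ are nonzero and have the same image in $\Spec R$, then the corresponding tensors lie in one $\SL(E)$-orbit. By Lemma~\ref{lem:stab}, $y'=\zeta\gamma y$ with $\gamma\in\Gamma$ and $\zeta^{2n+2}=1$. So $P_0^{2n+2}$ is constant on the fibres of $Y\to\Spec R$.

It follows that $\Spec R[P_0^{2n+2}]\to\Spec R$ is finite and bijective. A power of Frobenius factors through such a map \cite[Prop.~6.6]{kollar}, so some power $P_0^j$ lies in $R$. Let $P$ be an invariant of degree $aj$ restricting to it. Then $f\mapsto P(f^{\otimes\beta}\otimes\Phi(f))$ has degree $(\beta+\kappa)aj$ and leading form $P_0^j$.
\end{proof}

We apply the lemma to two spaces.
\begin{enumerate}
\item For the linear forms vanishing on $W$, we have $\kappa=1$ and $\cE_0=W^\perp$.
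\item For all forms of a suitable degree $\kappa=O(d)$ vanishing on the orbit, we have $\cE_0=\cN^*$ by Proposition~\ref{prop:equations}.
\end{enumerate}
The first gives invariants of much lower degree, and the second is needed for only a few nodes.

\subsection{The limit arrangement}

Choose at most $\dim W$ nodes whose linear forms span $\cN^*/W^\perp$. Let $F\subset\cN^*$ be the span of all their $\Gamma$-translates, and let $S_F=\{x\in S:\ev_x\in F\}$. By \eqref{eq:W} and Lemma~\ref{lem:grid},
\begin{equation}\label{eq:SF}
F+W^\perp=\cN^*,\qquad|S_F|=O(\dim F)=O(d^{n-2}).
\end{equation}

Filter $\Sym\cN^*$ by the powers of the ideal generated by $F$, and write $\ini_F$ for the initial term. It takes values in the graded ring $\Sym(F\oplus\cN^*/F)$, which is the coordinate ring of $F^*\oplus F^\perp$. Let $\cA$ be the arrangement in this space formed by the hyperplanes $H_x=\{\ini_F\ev_x=0\}$ for $x\in S$. Let $M_0$ be its complement.

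Fix an invariant $J$ of positive degree with $J(f_0)=1$.

\begin{lemma}\label{lem:Deltaprime}
There are a positive multiple $a$ of $\deg J$ and an invariant $\Delta'$ of degree $aD$, divisible by $J$, such that $\ini_F\lf(\Delta')=\ini_F\lf(\Delta^a)$.
\end{lemma}

\begin{proof}
For $x\in S\setminus S_F$ choose $e_x\in W^\perp$ congruent to $\ev_x$ modulo $F$. Put
\[
P_1=\prod_{\gamma\in\Gamma}\gamma\Big(\prod_{x\in S\setminus S_F}e_x\Big),\qquad
P_2=\prod_{\gamma\in\Gamma}\gamma\Big(\prod_{x\in S_F}\ev_x\Big).
\]
By Lemma~\ref{lem:lfDelta}, $\ini_F(P_1P_2)$ is a nonzero multiple of $\ini_F\lf(\Delta)^{|\Gamma|}$.

Apply Lemma~\ref{lem:lift} to $P_1$ with the first space above and to $P_2$ with the second. For some $j$ we obtain an invariant $P$ with leading form $(P_1P_2)^j$, and
\[
\frac{\deg P}{j|\Gamma|}\leq(n+2)\big(|S|+\kappa|S_F|\big)=\Big(\frac{n+2}{2}+o(1)\Big)m^n<D .
\]
Here we used Lemma~\ref{lem:nodes} and \eqref{eq:SF}. Take $a=j|\Gamma|\deg J$, and let $\Delta'$ be the appropriate scalar multiple of $P^{\deg J}J^{\,j|\Gamma|D-\deg P}$.
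\end{proof}

\begin{theorem}\label{thm:compare}
We have $\rho(M)\geq\rho(M_0/\Gamma)$.
\end{theorem}

\begin{proof}
We construct a variety $\cU$ as in Proposition~\ref{prop:degeneration}. Let $B\subset\PP(V)$ be the affine open set $J\neq0$. The orbit $O\cong G/\Gamma$ of $[f_0]$ is closed in $B$, since $f_0$ is stable. Let $I$ be its ideal, so that $I/I^2$ is the bundle $G\times^\Gamma\cN^*$. Let $I'\subset I$ be the preimage of the subbundle $G\times^\Gamma F$. Choose an integer $b>a|S|$ and set
\[
\widetilde B=\Spec\kk[B][t,\ t^{-b}I,\ t^{-b-1}I'].
\]

Near a point of $O$, choose local equations $y_i$ for $O$ with independent differentials, some of which span $I'/I^2$. Then $\widetilde B$ is given by equations $y_i=t^{b_i}\tilde y_i$, where $b_i=b+1$ for those equations and $b_i=b$ for the rest. So $\widetilde B$ is smooth over $\Aff^1$. It equals $B\times\Gm$ away from $t=0$, and its fibre over $t=0$ is $G\times^\Gamma(F^*\oplus F^\perp)$.

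Let $P$ be $\Delta^a$ or $\Delta'$, and divide it by a power of $J$ to obtain a function $\bar P$ on $B$. In both cases $\lf(P)$ has degree $a|S|$ and order $a|S_F|$ for the filtration by $F$. Put $w=ab|S|+a|S_F|$. Elements of $I^{a|S|+1}$ are divisible by $t^{w+1}$ on $\widetilde B$, by the choice of $b$. Hence $t^{-w}\bar P$ is regular on $\widetilde B$, and its restriction to $t=0$ is the invariant function given by $\ini_F\lf(P)$.

Let $\cU^\circ\subset\widetilde B$ be the affine open set where $t^{-w}\overline{\Delta^a}$ is nonzero. Its fibre over $t=0$ is $G\times^\Gamma M_0$, and the rest is $(\PP U\cap B)\times\Gm$. Glue $\cU^\circ$ to $\PP U\times\Gm$ along the latter set. The result is a smooth irreducible scheme $\cU$, on which $G$ acts with finite stabilizers.

It remains to show that $\cU$ is affine. The function $h=\Delta'/\Delta^a$ is regular on $\cU$ and equals $1$ on the reduced fibre $t=0$. So $t$ and $h$ generate the unit ideal in the ring of global functions. The open set $t\neq0$ is $\PP U\times\Gm$, which is affine. Since $J$ divides $\Delta'$, the open set $h\neq0$ lies in $\cU^\circ$, and it is affine too. By \cite[Exercise~II.2.17]{hartshorne}, $\cU$ is affine.
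\end{proof}

\subsection{Counting independent sets}

\begin{proposition}\label{prop:count}
We have $\rho(M_0/\Gamma)\geq\big(\tfrac12\sqrt{n!}+o(1)\big)^N$.
\end{proposition}

\begin{proof}
By \eqref{eq:SF}, some nonzero form of degree $o(d)$ vanishes on $S_F$. Let $\psi$ be the product of its $\Gamma$-translates, and let $S_1$ be the set of nodes where $\psi\neq0$. Then $|S\setminus S_1|=o(d^n)$ by Lemma~\ref{lem:grid}. The space $F^\perp$ contains the image of $\psi\cdot\Sym^{d-\deg\psi}E$, so the hyperplanes $H_x$ with $x\in S_1$ are distinct.

We choose $x\in S_1$ with the following properties.
\begin{enumerate}
\item Its stabilizer in $\Gamma$ is trivial.
\item $H_x\neq H_y$ for all $y\in S\setminus S_1$.
\item Every form of degree $d+|\Gamma|$ which vanishes on $S\setminus\{x\}$ also vanishes at $x$.
\end{enumerate}
The first two conditions exclude $o(d^n)$ nodes. The nodes violating the third give linearly independent forms, so there are at most $(1+o(1))N$ of them. As $|S_1|\sim n!N/2$, such an $x$ exists. All of its translates have the same properties.

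Let $H=H_x$, and use the notation of Proposition~\ref{prop:arr}. The stabilizer of $H$ is trivial, and $\cA'$ contains $H_y$ for every $y\in S\setminus\Gamma x$. A form of degree $d$ vanishing on $S\setminus\Gamma x$ vanishes on all of $S$, as one sees by multiplying it by $|\Gamma|$ linear forms and applying (3). So the $\ev_y$ with $y\in S\setminus\Gamma x$ span $\cN^*$. Those with $y\in S_F$ span $F$, and it follows that $\cA'$ is essential.

Choose a nonzero linear form $\lambda$ vanishing at $x$. Let $S_2$ be the set of nodes in $S_1\setminus\Gamma x$ where $\lambda\neq0$, so that $|S_2|\sim m^n/2$. Let $\cB$ consist of the hyperplanes $H_y\cap H$ with $y\in S_2$.

Put $d'=d-\deg\psi-1$. The hyperplane $H$ contains the image of $\psi\lambda\cdot\Sym^{d'}E$. Hence a subset of $S_2$ which imposes independent conditions on forms of degree $d'$ is independent in $\cB$. This applies to any $d'+1$ points, so we may take $g=d'+2$. Then
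\[
(1-1/g)^{|\cB|}=\exp(-O(d^{n-1}))=(1+o(1))^N.
\]

Let $R=R_{d'}\sim N$ and $j=\lfloor|S_2|R/m^n\rfloor\sim N/2$. Suppose that $i<j$ points of $S_2$ imposing independent conditions in degree $d'$ have been chosen. By Lemma~\ref{lem:grid}, at most $im^n/R$ points of $\Omega$ depend on them. This leaves at least $(j-i)m^n/R$ choices for the next point. Multiplying over $i$ and dividing by $j!$ gives
\[
i_j\geq(m^n/R)^j=\big(\sqrt{n!}+o(1)\big)^N .
\]
Since $\dim\cN\leq N$, Proposition~\ref{prop:arr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pn}]
The varieties $\PP U$ and $M$ are defined over $\FF_p$. By Lemma~\ref{lem:sign}, for all $j\geq1$,
\[
|U_d(\FF_{q^j})|=q^{j\binom{n+1}{2}}\prod_{i=1}^{n+1}(q^{ij}-1)\cdot|M(\FF_{q^j})| .
\]
So for every unit $\alpha$, the multiplicity of $q^{\binom{n+1}{2}}\alpha$ for $U_d$ is $(-1)^{n+1}$ times the multiplicity of $\alpha$ for $M$. It follows that $\|Z_d\|_H\geq q^{-N}\rho(M)$. Now apply Theorem~\ref{thm:compare} and Proposition~\ref{prop:count}. When $n!>4q^2$ the sequence $Z_d$ is unbounded, so it does not converge.
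\end{proof}

\section{Toric varieties}\label{sec:toric}

In this section $p$ is arbitrary and $n$ is even. The surface $\Sigma$ is the toric variety of the hexagon $|x|,|y|,|x-y|\leq1$. So $X=\Sigma^{n/2}$ is the smooth toric variety of the product $P\subset\RR^n$ of $n/2$ such hexagons.

The hyperplanes $y_i\in\ZZ$ and $y_i-y_j\in\ZZ$ cut out the \defn{Kuhn triangulation} $\cK_n$ of $\RR^n$. It is unimodular, and $P$ is a union of its simplices. Hence forms of degree $d$ on the ambient space surject onto $H^0(X,\cO(d))$, which has a basis indexed by $A=dP\cap\ZZ^n$. Thus $U_d$ is the product of an affine space with an open set $U\subset\Aff^N$, where $N=|A|$, and
\[
Z_d(t)=Z_U(q^{-N}t).
\]

\subsection{The $A$-discriminant}

Let $d$ be large and let $\Delta$ be the $A$-discriminant, normalized to be a primitive integral polynomial. The pairs consisting of a section and a singular point of its zero scheme form a vector bundle over $X_\ZZ$. Its image in $\Aff^N_\ZZ$ is closed and irreducible, and therefore equals the zero set of $\Delta$. So $U$ is the complement of $\Delta=0$ in every characteristic.

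Let $T$ be a regular unimodular triangulation of $dP$. For a face $\Phi$ of $dP$ and $a\in A$, let $\varphi_{T,\Phi}(a)$ be the number of simplices of $T$ of dimension $\dim\Phi$ which lie in $\Phi$ and have $a$ as a vertex. Put
\[
\eta_T=\sum_\Phi(-1)^{n-\dim\Phi}\varphi_{T,\Phi}\in\ZZ^A .
\]
We use two theorems of Gelfand, Kapranov and Zelevinsky \cite{gkz}.
\begin{enumerate}
\item Since $X$ is smooth, $\eta_T$ is a vertex of the Newton polytope of $\Delta$, and its monomial has coefficient $\pm1$ (Ch.~11, Theorems~1.3 and~3.2).
\item The vector $\varphi_{T,dP}$ determines $T$ (Ch.~7, Theorem~1.7).
\end{enumerate}

Call $T$ \defn{standard at the boundary} if its simplices meeting the boundary of $dP$ are the same as those of $\cK_n$. Distinct triangulations of this kind give distinct vertices, since they have the same $\varphi_{T,\Phi}$ for every proper face $\Phi$.

\begin{lemma}\label{lem:positive}
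If $T$ is standard at the boundary, then every coordinate of $\eta_T$ is positive.
\end{lemma}

\begin{proof}
This is clear at an interior point, so let $a$ be a boundary point. Near $a$, the triangulation agrees with the fan cut out by the hyperplanes $y_i=0$ and $y_i=y_j$, translated to $a$.

Let $\xi$ and $\xi'$ be independent exponential random variables of mean $1$. A $j$-dimensional cone of this fan meets the box $[-\xi',\xi]^n$ in a set of volume $\xi^i\xi'^{\,j-i}/(i!(j-i)!)$ for some $i$, volume being normalized by the lattice. This has expectation $1$. So $\eta_T(a)$ is the expectation of the alternating sum of the volumes of the faces of the tangent cone of $dP$ at $a$, each intersected with the box.

This sum is a product of one factor for each hexagon. Put $\alpha=\xi-1$ and $\beta=\xi'-1$. Up to exchanging $x$ with $y$, and up to a change of sign which exchanges $\alpha$ with $\beta$, the factors are as follows.
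\[
\begin{array}{|c|c|}
\hline
\text{tangent cone}&\text{factor}\\
\hline
\RR^2&(\alpha+\beta+2)^2\\
x\geq0&\alpha(\alpha+\beta+2)\\
x\geq y&\tfrac12(\alpha+\beta)(\alpha+\beta+2)\\
x\geq0,\ y\geq0&\alpha^2\\
x\geq0,\ x\geq y&\tfrac12(\alpha+1)^2+\alpha\beta\\
\hline
\end{array}
\]
Every factor has nonnegative coefficients and contains $\alpha^2$ or $\beta^2$. The $i$th moment of $\alpha$ or $\beta$ is the number of derangements of $i$ objects, which is nonnegative, and positive for even $i$. So the expectation of the product is positive.
\end{proof}

\subsection{Counting triangulations}

We triangulate one column at a time, extending the strip construction which Kaibel and Ziegler \cite{kz} use in the plane.

\begin{lemma}\label{lem:triangulations}
Fix $L\geq1$ and let $K=2^{n-1}$. As $d\to\infty$, the number of regular unimodular triangulations of $dP$ which are standard at the boundary is at least $\binom{KL}{L}^{(1+o(1))N/L}$.
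\end{lemma}

\begin{proof}
Write lattice points as $(b,z)\in\ZZ^{n-1}\times\ZZ$, and let $|b|$ be the sum of the coordinates of $b$. Suppose that for each $b$ we have an increasing sequence $s_b\colon\ZZ\to\RR$, unbounded in both directions, and that all the values $s_b(z)$ are distinct. Choose heights $w$ with $w(b,z+1)-w(b,z)=s_b(z)$.

For a maximal simplex $\tau$ of $\cK_{n-1}$, these heights induce a unimodular triangulation of $\tau\times\RR$. It has one maximal simplex for each value $s_b(z)$ with $b$ a vertex of $\tau$. The vertices of this simplex are $(b,z)$, $(b,z+1)$ and, for each other vertex $b'$ of $\tau$, the point $(b',z')$ with $s_{b'}(z'-1)<s_b(z)<s_{b'}(z')$.

These triangulations fit together to triangulate $\RR^n$. The result is regular on any convex polytope which is a union of its simplices, because we may add to $w$ a large multiple of a convex function of $b$ inducing $\cK_{n-1}$. For adjacent $b$ and $b'$, the triangulation determines how the sequences $s_b$ and $s_{b'}$ interleave.

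Start with $s_b(z)=z-|b|/n+\epsilon_b$, where the $\epsilon_b\in(0,1/n)$ are distinct. This gives $\cK_n$. Each $s_b$ has exactly $L$ values in each interval $(jL,(j+1)L)$, and we call these the \defn{block} $(b,j)$. Moving the values of a block within its interval only retriangulates a fixed region of diameter $O(L)$. Call the block \defn{deep} if this region lies in the interior of $dP$. There are $(1+o(1))N/L$ deep blocks.

Reposition the deep blocks one at a time, in order of increasing $|b|$. The point $b$ is adjacent in $\cK_{n-1}$ to the $K-1$ points $b-v$, where $v$ is a nonzero vector of zeros and ones. When we reach the block $(b,j)$, the blocks $(b-v,j)$ are in their final positions, and they contain $(K-1)L$ distinct values. We can interleave the $L$ values of $(b,j)$ with these in $\binom{KL}{L}$ ways, and we choose one set of real values for each way.

Two different sequences of choices give different triangulations, as is seen at the first block where they differ. All of them restrict to triangulations of $dP$ which are standard at the boundary.
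\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By Proposition~\ref{prop:vertices} and Lemmas~\ref{lem:positive} and~\ref{lem:triangulations},
\[
\liminf_{d\to\infty}\rho(U)^{1/N}\geq\binom{KL}{L}^{1/L}
\]
for every $L$. The right-hand side tends to $\gamma_n$ as $L\to\infty$, and the bound follows from \eqref{eq:norm}. For any $q$ there is an even $n$ with $\gamma_n>q$, and then $Z_d$ is unbounded.
\end{proof}

\end{document}
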